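\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb E}

\title{A short proof that random order is $0.7235$-hard,\\ and in fact $0.7231$-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giambartolomei, Mallmann-Trenn and Saona proved that no stopping rule attains the ratio $0.7235$ in the random-order prophet inequality, which separates random order from order selection. We give a two-page proof of their theorem, on their instance, with arithmetic that can be checked by hand. A change of variable turns backward induction into a differential equation whose solution is explicit and changes sign only once. With other parameters, the same proof lowers the bound to $0.7231$.
\end{abstract}

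\section{Introduction}

A gambler sees finitely many independent nonnegative random variables, with known distributions, one at a time. She may accept one of them, at the moment it arrives. Her expected reward is compared with that of a prophet, who receives the maximum. In the \emph{random-order} model, or prophet secretary problem \cite{EHLM}, the arrival order is uniformly random. In the \emph{order-selection} model the gambler chooses it. The \emph{competitive ratio} of a model is the infimum, over all instances, of the best achievable ratio of the two expectations.

\paragraph{Known results.}
For random order, Correa, Saona and Ziliotto \cite{CSZ} proved the upper bound $\sqrt3-1\approx0.732$. Bubna and Chiplunkar \cite{BC} lowered it to $0.7254$ by a computer calculation and were the first to separate the two models. Giambartolomei, Mallmann-Trenn and Saona \cite{GMS} proved the upper bound $0.7235$. Recent papers \cite{Li,PT26} list this as the best known, and we know of no other proof of it. The best lower bound we know for random order is $0.7005$, due to Li \cite{Li}. For order selection, Peng and Tang \cite{PT22} proved a lower bound of about $0.7251$, since raised to $0.7258$ \cite{BC} and $0.745$ \cite{PT26}.

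\paragraph{The instance.}
The following family comes from \cite{GMS} and extends the example of \cite{CSZ}. Fix $0<a<b$ and $p>0$. For large $n$, take one item with the constant value $a$, together with $n$ independent copies of
\[
V=\begin{cases}
n&\text{with probability }1/n^2,\\
b&\text{with probability }p/n,\\
0&\text{otherwise.}
\end{cases}
\]
Let $G_n$ be the optimal gambler's expected reward when these $n+1$ items arrive in uniformly random order, and let $P_n$ be their expected maximum.

\begin{theorem}
The limit $R(a,b,p)=\lim_{n\to\infty}G_n/P_n$ exists, and
\[
\textup{(i)}\ \ R(0.789,\,1.24,\,0.421)<0.7235,
\qquad
\textup{(ii)}\ \ R(0.8,\,1.3,\,0.375)<0.7231 .
\]
This holds whether or not the gambler is told the identity of each item when it arrives.
\end{theorem}

Peng and Tang \cite{PT22} showed that, on every instance, a gambler who selects the order can obtain at least $0.725$ times the expected maximum. As in \cite{GMS}, the separation follows at once.

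\begin{corollary}
The competitive ratio of random order is less than $0.7231$, and hence strictly less than that of order selection.
\end{corollary}

\paragraph{What is new.}
Part (i), with the resulting separation, is the main theorem of \cite{GMS}. Our main contribution is a simpler proof. The proof in \cite{GMS} imposes five technical conditions on the parameters, as well as $\ln(1+bp)<p$. It introduces three acceptance times and establishes their order by separate inductive estimates. It then computes the distribution of the reward in four cases and sums the results. Finally it maximises the resulting function, using its third derivative and a bisection run on a computer.

We need none of these steps. Instead we track the gap between $b$ and the gambler's continuation value, \emph{multiplied by the fraction of items still to come}. In the limit this quantity satisfies $D'=w-pD^+$ with $w$ decreasing, where $x^+=\max(x,0)$. So it changes sign once, and checking its sign at a single point bounds the gambler's reward. The passage from backward induction to a differential equation is classical (see, e.g., \cite{Kertz}), and we include the short argument. The only outside fact used to prove the Theorem is the optimality of backward induction \cite[Theorem~3.2]{CRS}.

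Part (ii) is a small improvement of the best known bound and needs no further argument. Its parameters violate $\ln(1+bp)<p$, so they are outside the range analysed in \cite{GMS}.

\section{Proof of the Theorem}

The maximum is always $a$, $b$ or $n$, so
\[
P_n=a+(b-a)\Bigl[1-\bigl(1-\tfrac pn-\tfrac1{n^2}\bigr)^n\Bigr]
+(n-b)\Bigl[1-\bigl(1-\tfrac1{n^2}\bigr)^n\Bigr]
\ \longrightarrow\ P:=1+b-(b-a)e^{-p}.
\]
It remains to bound the gambler's reward.

\subsection*{Step 1. The equation}

Let $f_k$ be the optimal expected reward when $k$ items remain and all are copies of $V$. Let $g_k$ be the optimal expected reward when $k$ items remain and one of them is the constant. Put $f_0=g_0=0$, and note that $G_n=g_{n+1}$. If the constant is among $k+1$ remaining items, it comes next with probability $1/(k+1)$. Backward induction therefore gives, for $0\le k\le n$,
\begin{equation}\label{eq:bellman}
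f_{k+1}=\E\max(V,f_k),\qquad
(k+1)\,g_{k+1}=\max(a,f_k)+k\,\E\max(V,g_k).
\end{equation}
The value $a$ identifies the constant and the other items are i.i.d., so revealing identities does not change \eqref{eq:bellman}.

For $k\le n$, both $f_k$ and $g_k$ lie between $0$ and $a+n\,\E V=a+1+bp$. Moreover,
\[
\E\max(V,x)=x+\frac{1+p(b-x)^+}{n}-\frac{x}{n^2}\qquad(0\le x\le n).
\]
Now substitute
\[
D_k=\frac kn\,(b-g_k).
\]
Then \eqref{eq:bellman} becomes, uniformly in $k\le n$,
\begin{equation}\label{eq:euler}
\begin{aligned}
f_{k+1}-f_k&=\tfrac1n\bigl[1+p(b-f_k)^+\bigr]+O(n^{-2}),\\
D_{k+1}-D_k&=\tfrac1n\bigl[b-\tfrac kn-\max(a,f_k)-pD_k^+\bigr]+O(n^{-2}).
\end{aligned}
\end{equation}
This is Euler's scheme, with step $1/n$ and initial values $f(0)=D(0)=0$, for the system
\begin{equation}\label{eq:ode}
f'=1+p(b-f)^+,\qquad D'=w-pD^+,\qquad\text{where } w(t)=b-t-\max(a,f(t)).
\end{equation}
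The right-hand sides are Lipschitz in $(t,f,D)$. So there is a unique solution on $[0,\infty)$, and its derivative is Lipschitz on $[0,2]$. Hence the points $(f(k/n),D(k/n))$ also satisfy \eqref{eq:euler}. Their distance $\varepsilon_k$ from $(f_k,D_k)$ obeys $\varepsilon_0=0$ and $\varepsilon_{k+1}\le(1+C/n)\varepsilon_k+C/n^2$ for a constant $C$, so $\varepsilon_{n+1}=O(1/n)$. Thus
\[
G_n=b-\tfrac{n}{n+1}D_{n+1}\ \longrightarrow\ G:=b-D(1),
\]
and the limit $R=G/P$ exists.

\subsection*{Step 2. One change of sign}

Since $f$ increases, $w$ decreases strictly from $w(0)=b-a>0$ to $-\infty$. Therefore
\[
I(t)=\int_0^t e^{pu}w(u)\,du
\]
first increases and then decreases to $-\infty$. It has a unique positive zero $\tau$, and $w<0$ on $[\tau,\infty)$. It follows that
\begin{equation}\label{eq:solution}
D(t)=e^{-pt}I(t)\quad(t\le\tau),\qquad\qquad D(t)=\int_\tau^t w(u)\,du\quad(t\ge\tau).
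\end{equation}
Indeed, the first expression is nonnegative and solves $D'=w-pD$, the second is nonpositive and solves $D'=w$, and both vanish at $\tau$.

Suppose now that $b-a\le s\le1$ and $I(s)\ge0$. Then $s\le\tau$, and $w\le0$ on $[s,1]$. So \eqref{eq:solution} gives $D(1)\ge\int_{\min(\tau,1)}^1w\ge\int_s^1w$, that is,
\begin{equation}\label{eq:key}
G\le bs+\frac{1-s^2}{2}+\int_s^1\max(a,f(t))\,dt.
\end{equation}

\subsection*{Step 3. The two integrals}

Put $q=1+bp$. As long as $f\le b$ we have $f'=q-pf$, so $f$ coincides with
\[
F(t)=\frac qp\,(1-e^{-pt}).
\]
It reaches the levels $a$ and $b$ at the times
\[
\alpha=\frac1p\ln\frac{q}{q-ap}\qquad\text{and}\qquad\beta=\frac{\ln q}{p}.
\]
Let $\alpha\le s\le\min(\beta,1)$. On $[0,s]$ we have $w=(b-t-F)-(a-F)^+$, and so
\begin{equation}\label{eq:I}
pI(s)=\int_0^s\bigl(q-(1+pt)e^{pt}\bigr)dt-\int_0^\alpha\bigl(q-(q-ap)e^{pt}\bigr)dt
=a+q(s-\alpha)-se^{ps}.
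\end{equation}

Since $s\ge\alpha$, the integrand in \eqref{eq:key} is $f$. After time $\beta$ we have $f'=1=F'(\beta)$, so $f$ follows the tangent to $F$ at $\beta$. There $|F''|\le p$, and hence $f-F\le p(t-\beta)^2/2$. In both of our cases we will have $p<1/2$ and $\beta>0.98$, so $\int_s^1(f-F)\le0.02^3/12<10^{-6}$. Integrating $F$, we see that the right-hand side of \eqref{eq:key} is at most
\begin{equation}\label{eq:U}
U:=\underbrace{bs+\frac{1-s^2}{2}}_{A}
+\underbrace{\frac q{p^2}\Bigl(p(1-s)+e^{-p}-e^{-ps}\Bigr)}_{B}+10^{-6}.
\end{equation}

\subsection*{Step 4. The numbers}

Let $\rho$ be the target ratio, and choose $s$ as in the table.

\begin{center}
\begin{tabular}{rcll}
\toprule
&& Part (i) & Part (ii)\\
\midrule
$(a,b,p)$ &$=$& $(0.789,\,1.24,\,0.421)$ & $(0.8,\,1.3,\,0.375)$\\
$q$ &$=$& $1.52204$ & $1.4875$\\
$\rho$ &$=$& $0.7235$ & $0.7231$\\
$s$ &$=$& $0.78875$ & $0.85545$\\
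\midrule
$e^{-p}$ &$<$& $0.656391$ & $0.687290$\\
$e^{-ps}$ &$>$& $0.717441$ & $0.725572$\\
$\alpha$ &$<$& $0.584815$ & $0.600658$\\
$\beta$ &$>$& $0.98$ & $1.04$\\
\midrule
$se^{ps}$ &$<$& $1.099394$ & $1.179001$\\
$a+q(s-\alpha)$ &$>$& $1.099397$ & $1.179003$\\
\midrule
$A$ &$<$& $1.166987$ & $1.246188$\\
$B$ &$<$& $0.239471$ & $0.168444$\\
$P$ &$>$& $1.943967$ & $1.956355$\\
$U$ &$<$& $\mathbf{1.406459}$ & $\mathbf{1.414633}$\\
$\rho P$ &$>$& $\mathbf{1.406460}$ & $\mathbf{1.414640}$\\
\bottomrule
\end{tabular}
\end{center}

The second block follows from the standard series bounds, valid for $x>0$ and $0<z<1$,
\[
\sum_{j=0}^{7}\frac{(-x)^j}{j!}<e^{-x}<\sum_{j=0}^{6}\frac{(-x)^j}{j!},
\qquad
z<\frac12\ln\frac{1+z}{1-z}<z+\frac{z^3}{3}+\frac{z^5}{5(1-z^2)}.
\]
Take $z=ap/(2q-ap)$ for $\alpha$, and $z=(q-1)/(q+1)$ for $\beta$. The last two blocks follow from the first two by rational arithmetic.

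In both columns $\max(\alpha,b-a)<s<0.98<\beta$, as required in Steps 2 and 3. By \eqref{eq:I} and the third block, $I(s)>0$. So \eqref{eq:key} and \eqref{eq:U} give $G\le U$. The last block gives $U<\rho P$. Hence $R=G/P<\rho$. \qed

\paragraph{Remark.}
The points $s$ were chosen just below $\tau$. Whenever $\tau\le1$, formula \eqref{eq:solution} gives the exact limit $G=b-\int_\tau^1w$. For the parameters of part (i), numerical evaluation gives $\tau\approx0.788769$ and $R\approx0.723486$, in agreement with the value computed in \cite{GMS}. These approximations are not used in the proof.

\end{document}
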